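\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the {\L}aba--Tao x-ray estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the mixed-norm x-ray estimate due to
Wolff in $\R^3$ and to {\L}aba and Tao in $\R^n$. It uses one hairbrush, whose
stem is chosen by a symmetric count of parallel tubes. In the discretized
estimate the loss is only logarithmic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $n\ge 3$, and write points of $\R^n$ as $(y,t)$ with
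$y\in\R^{n-1}$ and $t\in\R$. To each pair $x,v$ in the unit ball of $\R^{n-1}$
we attach the segment $l(x,v)=\{(x+tv,t):0\le t\le 1\}$. The
\emph{x-ray transform} of a function $f$ on $\R^n$ is
\[ Xf(x,v)=\int_{l(x,v)} f . \]
This paper concerns inequalities of the form
\begin{equation}\label{xray}
 \|Xf\|_{L^q_vL^r_x}\lesssim \|f\|_{L^p_\alpha},
\end{equation}
where $L^p_\alpha=(1+\sqrt{-\Delta})^{-\alpha}L^p$ and the norm in $x$ is taken
first.

Small balls, thin tubes and Besicovitch sets show, respectively, that
\eqref{xray} requires
\[ 1+\frac{n-1}{r}\ge\frac np-\alpha,\qquad
 \frac{n-1}{q}+\frac{n-1}{r}\ge\frac{n-1}{p}-\alpha,\qquad
 (r,\alpha)\ne(\infty,0). \]
The sufficiency of these conditions is a conjecture of Drury \cite{D} and Christ
\cite{C}, whose work settles the range $p\le (n+1)/2$. At $p=(n+2)/2$, Wolff's
Kakeya maximal estimate \cite{W1} treats $r=\infty$. The following stronger
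result was proved by Wolff \cite{W2} for $n=3$, and by {\L}aba and Tao \cite{LT}
for all $n\ge3$. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
The estimate \eqref{xray} holds with
\begin{equation}\label{exponents}
 p=\frac{n+2}{2},\qquad q=\frac{(n-1)(n+2)}{n},\qquad r=2(n+2)
\end{equation}
and $\alpha=\frac{n-3}{2(n+2)}+\eps$, for every $\eps>0$.
\end{theorem}

As in \cite{LT}, we deduce this from a bound on the overlap of tubes. For
$0<\delta\le1$ and $x,v\in\R^{n-1}$, let
\[ T(x,v)=\{(y,t): |t|\le 2,\ |y-x-tv|\le 2\delta\} \]
be the \emph{tube} with \emph{position} $x$ and \emph{direction} $v$. Tubes with
the same direction are \emph{parallel}. For $m\ge1$, a
\emph{$(\delta,m)$-family} is a finite non-empty set of tubes such that the
directions which occur form a $\delta$-separated subset of the closed unit ball,
parallel tubes have $\delta$-separated positions, and no direction occurs more
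than $m$ times. The positions need not be bounded.

\begin{theorem}\label{discrete}
Let $p,q,r$ be given by \eqref{exponents}. There is a constant $C$, depending only
on $n$, such that every $(\delta,m)$-family $\T$ satisfies
\[ \Big\|\sum_{T\in\T}\chi_T\Big\|_{p'}\le
 C\Big(\log\frac2\delta\Big)^{C}\,\delta^{1-\frac np}\,
 m^{\frac1q-\frac1r}\,(\delta^{n-1}\#\T)^{\frac1{q'}}. \]
\end{theorem}

The tube $T(x,v)$ contains the $\delta$-neighbourhood of $l(x,v)$, so this includes
\cite[Theorem 1.2]{LT}, with a power of a logarithm in place of
$\delta^{-\eps}$.

Estimates of this kind were used in \cite{KLT} to show that a Besicovitch set of
small Minkowski dimension must be sticky, and Theorem \ref{discrete} is an input
to the four-dimensional maximal estimate of Katz and Zahl \cite{KZ}. Stronger
results have since been obtained by other methods. For $n\ge8$, Oberlin \cite{O}
goes beyond Theorem \ref{main} using the arithmetic projections of Katz and Tao.
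The Kakeya maximal conjecture, which gives the whole conjectured range up to
endpoints, has been announced for $n=3$ in \cite{OA}; see the introduction of
\cite{K} for the announcement in all dimensions, by way of local smoothing. We
use none of these results.

The proof in \cite{LT}, which follows \cite{W2}, takes a plate containing many tubes
as the stem of a hairbrush, cuts that hairbrush into three-dimensional pieces, and
runs a second hairbrush argument in each piece. It is supported by an induction
on scales, a two-ends reduction and two iterated uniformization lemmas. We know
of no earlier simplification of it. The proof below has no plates, no second
hairbrush, no induction, no two-ends reduction and no iterated uniformization.

What replaces them is a counting argument, Proposition \ref{brush}. An ordinary
hairbrush has one bristle per direction, so it wastes tubes whenever the stem
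meets several that are parallel. Since intersection is a symmetric relation, we
can arrange that each bristle meets at least as many tubes parallel to the stem
as the stem meets tubes parallel to that bristle. If much is wasted, the bristles
therefore meet tubes which are parallel to the stem and far from it. There are
at most $m$ such tubes, and the bristles meeting any one of them lie in a thin
slab. So either the hairbrush is large, or a sizeable part of it is nearly
planar. One $L^2$ estimate handles both cases.

The remaining ingredients are versions of known arguments, and we prove them in
the form needed. The hairbrush is due to Wolff \cite{W1}, and the $L^2$ method to
C\'ordoba \cite{Co}. Tracking the distance to the stem, in place of a two-ends
reduction, goes back to Sogge \cite{S} (see also \cite{MYZ}); apart from the
localization to a slab, Lemma \ref{hair} is the estimate of Xi
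\cite[\S2.3]{X}. The reduction to transverse intersections follows Tao, Vargas and
Vega \cite{TVV}. The plan of comparing upper and lower bounds in a slab comes from
\cite{W2,LT}, and Proposition \ref{slab} is a variant of the upper bound in
\cite{LT}. The number of parallel bristles appears as a hypothesis in
\cite[\S4]{GZ}. Finally, the choice of stem adapts a familiar device from graph
theory, that of charging each edge to its endpoint of smaller degree (as in
\cite{CN}).

\section{Notation}

The relation $A\lesssim A'$, or $A=O(A')$, means $A\le CA'$, and
$A\lessapprox A'$ means $A\le C(\log(2/\delta))^{C}A'$. Here $C$ depends only on
$n$, and in Theorem \ref{main} also on $\eps$. We write $A\sim A'$ if
$A\lesssim A'\lesssim A$, and $v(T)$ for the direction of $T$. Two tubes are
\emph{transverse} if $|v(T)-v(T')|\ge1/3$.

For a $(\delta,m)$-family $\T$ we put
\[ F=\sum_{T\in\T}\chi_T,\qquad M=\#\T,\qquad
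 \gamma=\delta\,(M/m)^{\frac1{n-1}},\qquad
 \Lambda=m^{\frac32}(\gamma/\delta)^{n-2}
 =m^{\frac{n+1}{2n-2}}M^{\frac{n-2}{n-1}}. \]
Thus $\delta^{n-1}M=m\gamma^{n-1}$ and $\Lambda\ge1$. There are
$O(\delta^{1-n})$ directions, and each point lies in $O(1)$ tubes of any one
direction. Hence $\gamma\lesssim1$ and $F\lesssim\delta^{1-n}$.

The shear $(y,t)\mapsto(y-x_0-tv_0,t)$ preserves measure and sends $T(x,v)$ to
$T(x-x_0,v-v_0)$. A \emph{$\rho$-slab} is a set of the form
\begin{equation}\label{slabdef}
 S=\{(y,t):\dist(y-x_0-tv_0,V)\le\rho\},
\end{equation}
where $V$ is a one-dimensional subspace of $\R^{n-1}$. For a set of the form
\eqref{slabdef}, with $V$ a subspace of any dimension, and any tube $T$, we have
\begin{equation}\label{cross}
 |T\cap S|\lesssim\frac{\rho\,\delta^{n-1}}{\dist(v(T)-v_0,V)}.
\end{equation}
Indeed, on each line parallel to the axis of $T$, the component of $y-x_0-tv_0$
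orthogonal to $V$ moves with speed $\dist(v(T)-v_0,V)$, and Fubini's theorem
applies. Taking $V=\{0\}$, and using $|T|\sim\delta^{n-1}$, we get
\begin{equation}\label{two}
 |T\cap T'|\lesssim\frac{\delta^n}{\delta+|v(T)-v(T')|}.
\end{equation}
We also use the fact that a $\delta$-separated subset of $\R^{n-1}$ has
\begin{equation}\label{count}
 O\big((a/\delta)(b/\delta)^{n-2}\big)
\end{equation}
points in a cylinder of length $a\gtrsim\delta$ and radius $b\gtrsim\delta$.

On a first reading one may take the parameters $\gamma,\eta,\lambda,h$ below to be
comparable to $1$, so that $\theta\sim m^{-1/2}$.

\section{Derivation of Theorem \ref{main} from Theorem \ref{discrete}}

This step is standard (compare \cite[\S3]{LT}). By a Littlewood--Paley
decomposition, it is enough to show that
\begin{equation}\label{freq}
 \|Xf\|_{L^q_vL^r_x}\lessapprox\delta^{-\frac{n-3}{2(n+2)}}\|f\|_p
\end{equation}
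when $0<\delta\le1$ and $\hat f$ is supported in $\{|\xi|\le1/\delta\}$. The
$\eps$ in $\alpha$ then makes the sum over dyadic $\delta$ converge.

Let $g(z)=\sup_{|z'-z|\le4\delta}|f(z')|$. Since $f$ is reproduced by convolution
with a Schwartz function adapted to the scale $\delta$, we have
$g\lesssim|f|*\delta^{-n}(1+|\cdot|/\delta)^{-n-1}$, and so
$\|g\|_p\lesssim\|f\|_p$. If $|x'-x|,|v'-v|\le\delta$ and $0\le t\le1$, then
$|f(x'+tv',t)|\le g(y,t)$ for all $y$ with $(y,t)\in T(x,v)$. Hence
$|Xf(x',v')|\lesssim\delta^{1-n}\int_{T(x,v)}g$. Letting $x$ and $v$ run over a
maximal $\delta$-separated subset $\E$ of the unit ball, we obtain
\[ \|Xf\|_{L^q_vL^r_x}\lesssim\delta^{(n-1)(\frac1q+\frac1r-1)}
 \Big\|\int_{T(x,v)}g\Big\|_{\ell^q_v\ell^r_x}. \]
Now $(n-1)(\frac1q+\frac1r-\frac1p)=-\frac{n-3}{2(n+2)}$. By duality and
H\"older's inequality, \eqref{freq} will therefore follow from
\begin{equation}\label{dual}
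 \Big\|\sum_{x,v\in\E}\phi(x,v)\chi_{T(x,v)}\Big\|_{p'}\lessapprox
 \delta^{\frac{n-1}{p'}}\|\phi\|_{\ell^{q'}_v\ell^{r'}_x}
 \qquad\text{for all }\phi\ge0 .
\end{equation}

Normalize $\max\phi=1$, so that the norm of $\phi$ is at least $1$. There are
$O(\delta^{2-2n})$ terms, so those with $\phi<\delta^{2n}$ contribute
$O(\delta^{(n-1)/p'})$. Sort the others according to the dyadic size of $\phi$, and
then according to the dyadic number of terms of that size with the same $v$. This
gives $\lessapprox1$ classes. We may thus assume that $\phi$ is the indicator
function of a $(\delta,m)$-family in which each direction that occurs does so at
least $m/2$ times. Since $q=(n-1)p'$, the right side of \eqref{dual} is then
comparable to
\[ \delta^{\frac{n-1}{p'}}m^{\frac1{r'}}(M/m)^{\frac1{q'}}
 =\delta^{1-\frac np}m^{\frac1q-\frac1r}(\delta^{n-1}M)^{\frac1{q'}}, \]
and \eqref{dual} is given by Theorem \ref{discrete}.

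\section{A hairbrush estimate}

Let $T_0$ be a tube. A \emph{hairbrush} with \emph{stem} $T_0$ is a non-empty set
$\HH$ of tubes, its \emph{bristles}, which meet $T_0$, are transverse to $T_0$, and
have distinct, $\delta$-separated directions. All directions, including $v(T_0)$,
are to lie in the closed unit ball. We call $\HH$ \emph{$\theta$-flat} if there is a
one-dimensional subspace $V$ of $\R^{n-1}$ with
\[ \dist(v(T)-v(T_0),V)\le\theta\qquad\text{for all }T\in\HH. \]
Every hairbrush is $2$-flat.

After a shear we may suppose that $T_0=T(0,0)$. A bristle $T=T(x,v)$ then has
$1/3\le|v|\le2$, and $|x+t_Tv|\le4\delta$ for some $|t_T|\le2$. Consequently
\begin{equation}\label{bristle}
 |y-(t-t_T)v|\le6\delta,\qquad \dist(y,\R v)\le6\delta,\qquad |y|\le14
 \qquad\text{for }(y,t)\in T.
\end{equation}

\begin{lemma}\label{hair}
Let $\HH$ be a $\theta$-flat hairbrush, where $\delta\le\theta\lesssim1$. Suppose
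that $\lambda>0$, and that $E\subset\R^n$ is a measurable set with
$|T\cap E|\ge\lambda\delta^{n-1}$ for all $T\in\HH$. Then there are a number
$h\gtrsim\lambda$ and a $\rho$-slab $S$, with $\delta\le\rho\lesssim\theta h$, such
that
\[ |E\cap S|\gtrapprox h^{n-2}\lambda^2\delta^{n-1}\#\HH . \]
\end{lemma}

\begin{proof}
Take $T_0=T(0,0)$, and let $G=\sum_{T\in\HH}\chi_T$. By \eqref{cross}, if $c>0$ is a
small enough constant, then the part of a bristle where $|y|\le c\lambda$ has
measure at most $\lambda\delta^{n-1}/2$. Divide the rest of space into the regions
\[ \Omega_h=\{(y,t): |y|>c\lambda,\ h\le|y|+\delta/\theta<2h\},
 \qquad h\text{ dyadic}. \]
Only those with $\lambda+\delta/\theta\lesssim h\lesssim1$ can meet a bristle, and
there are $\lessapprox1$ of these. We fix one for which
\begin{equation}\label{L1}
 \int_{E\cap\Omega_h}G\gtrapprox\lambda\delta^{n-1}\#\HH .
\end{equation}
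If $(y,t)\in T\cap\Omega_h$ for a bristle $T$, then \eqref{bristle} gives
$|t-t_T|\lesssim|y|+\delta$, and hence
\[ \dist(y,V)\le|t-t_T|\,\theta+6\delta\lesssim\theta|y|+\delta<2\theta h . \]
So $G\chi_{\Omega_h}$ vanishes outside a $\rho$-slab $S$ with
$\delta\le\rho\lesssim\theta h$. By \eqref{L1} and the Cauchy--Schwarz inequality,
the lemma now reduces to
\begin{equation}\label{L2}
 \int_{\Omega_h}G^2\lessapprox h^{2-n}\delta^{n-1}\#\HH .
\end{equation}

Suppose that two bristles $T,T'$, with directions $v,v'$, share a point
$(y,t)\in\Omega_h$. If $|y|\ge h/2$, then by \eqref{bristle} the lines $\R v$ and
$\R v'$ both make an angle $O(\delta/h)$ with $\R y$. If $|y|<h/2$, then
$\theta<2\delta/h$, and by flatness they both make an angle $O(\delta/h)$ with $V$.
In either case $\dist(v',\R v)\lesssim\delta/h$. Thus, by \eqref{count}, for a given
$T$ there are $O(h^{2-n}s/\delta)$ such bristles $T'$ with
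$\delta+|v-v'|\sim s$. Each has $|T\cap T'|\lesssim\delta^n/s$ by \eqref{two}.
Summing over dyadic $\delta\lesssim s\lesssim1$ and over $T$ gives \eqref{L2}.
\end{proof}

\section{The bilinear reduction}

We turn to Theorem \ref{discrete}. Raised to the power $p'=1+\frac2n$, it reads
\begin{equation}\label{goal}
 \int F^{p'}\lessapprox\Lambda^{1/n}\delta^{n-1}M .
\end{equation}
It will be enough to integrate over the points at which many pairs of tubes are
transverse.

\begin{proposition}\label{transverse}
Let $\T$ be a $(\delta,m)$-family, and let $P(z)$ be the number of ordered pairs of
transverse tubes of $\T$ which both contain $z$. Then for $0<\eta\le1$,
\[ \int_{\{P\ge\eta F^2\}}F^{p'}\lessapprox
 \eta^{-2}\Lambda^{1/n}\delta^{n-1}M . \]
\end{proposition}

Let us deduce \eqref{goal} from this. Put $L=\log(2/\delta)$. For each scale
$\sigma=2^j\delta\le2$, $j\ge0$, let $w$ run over a maximal $\sigma$-separated subset
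of the closed unit ball, and set
\[ \T_{\sigma,w}=\{T\in\T:|v(T)-w|\le3\sigma\},\qquad
 F_{\sigma,w}=\sum_{T\in\T_{\sigma,w}}\chi_T . \]
For fixed $\sigma$, each tube belongs to $O(1)$ of these subfamilies. Let
$P_{\sigma,w}(z)$ count the ordered pairs of tubes of $\T_{\sigma,w}$ through $z$
whose directions are at least $\sigma$ apart.

Consider a point $z$ where $F$ exceeds a sufficiently large constant. Of the $F^2$
ordered pairs of tubes through $z$, only $O(F)$ are parallel. So for some
$\sigma$ there are $\gtrsim F^2/L$ pairs with
$\sigma\le|v(T)-v(T')|<2\sigma$. Each of them lies in some $\T_{\sigma,w}$, whence
at $z$
\[ \sum_wP_{\sigma,w}\gtrsim L^{-1}F^2\gtrsim L^{-1}F\sum_wF_{\sigma,w}. \]
Thus $P_{\sigma,w}\ge\eta FF_{\sigma,w}>0$ for some $w$, where $\eta=c/L\le 1$ and
$c>0$ is a small constant. As $P_{\sigma,w}\le F_{\sigma,w}^2$ and
$F_{\sigma,w}\le F$, this implies both $F\le\eta^{-1}F_{\sigma,w}$ and
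$P_{\sigma,w}\ge\eta F_{\sigma,w}^2$. At all other points $F^{p'}\lesssim F$.
Therefore
\begin{equation}\label{split}
 \int F^{p'}\lesssim\delta^{n-1}M+\eta^{-p'}\sum_{\sigma,w}
 \int_{\{P_{\sigma,w}\ge\eta F_{\sigma,w}^2\}}F_{\sigma,w}^{p'} .
\end{equation}

The map $(y,t)\mapsto((y-tw)/(3\sigma),t)$ carries $\T_{\sigma,w}$, if it is
non-empty, to a $(\delta/(3\sigma),m)$-family, and the pairs counted by
$P_{\sigma,w}$ become exactly the transverse pairs. The new scale lies between
$\delta/6$ and $1/3$. The new value of $\Lambda$ is at most the old one, because
$\Lambda$ depends only on $m$ and $M$ and increases with $M$. We apply Proposition
\ref{transverse} and undo the map, which multiplies measures by
$(3\sigma)^{n-1}$. This shows that the $(\sigma,w)$ integral in \eqref{split} is
$\lessapprox\Lambda^{1/n}\delta^{n-1}\#\T_{\sigma,w}$. Since
$\sum_{\sigma,w}\#\T_{\sigma,w}\lesssim LM$ and $\Lambda\ge1$, we obtain
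\eqref{goal}.

\section{Estimates for a slab and a hairbrush}

Proposition \ref{transverse} rests on Lemma \ref{hair} and on the next two
statements, which are proved in Sections \ref{slabsec} and \ref{brushsec}.

\begin{proposition}\label{slab}
For every $(\delta,m)$-family and every $\rho$-slab $S$ with $\rho\ge\delta$,
\[ \int_SF\lessapprox\rho\,m\,\gamma^{n-3}. \]
\end{proposition}

\begin{proposition}\label{brush}
Let $D>0$ and $0<\theta\lesssim1$. Let $\T'$ be a $(\delta,m)$-family with at least
$D\,\#\T'$ ordered pairs of tubes that are transverse and intersect. Then at least
one of the following holds:
\begin{enumerate}
\item[(i)] $\T'$ contains a hairbrush with $\gtrsim\theta D$ bristles;
\item[(ii)] $\theta\ge\delta$, and $\T'$ contains a $\theta$-flat hairbrush with
$\gtrsim D/m$ bristles.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{transverse}]
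It suffices to bound the integral over
\[ E=\{P\ge\eta F^2,\ \mu\le F<2\mu\} \]
for each dyadic $1\le\mu\lesssim\delta^{1-n}$. We may assume that $|E|>0$. Define
$\lambda>0$ by
\begin{equation}\label{lambda}
 \eta\mu|E|=8\lambda\delta^{n-1}M=8\lambda m\gamma^{n-1}.
\end{equation}
Then $\int_EF^{p'}\lesssim\eta^{-1}(\mu^2\lambda^n)^{1/n}\delta^{n-1}M$, so we need
only prove that
\begin{equation}\label{key}
 \mu^2\lambda^n\lessapprox\eta^{-1}\Lambda .
\end{equation}

Let $\T'$ consist of the tubes $T\in\T$ with $|T\cap E|\ge\lambda\delta^{n-1}$.
Summing over the ordered transverse pairs in $\T$, we have
\[ \sum_{(T,T')}|T\cap T'\cap E|=\int_EP\ge\eta\mu^2|E|
 =8\mu\lambda\delta^{n-1}M . \]
The pairs with a member outside $\T'$ contribute at most
$2\sum_{T\notin\T'}\int_{T\cap E}F\le4\mu\lambda\delta^{n-1}M$. Every other pair
contributes $O(\delta^n)$, by \eqref{two}. So $\T'$ is non-empty and satisfies the
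hypothesis of Proposition \ref{brush} with $D\sim\mu\lambda/\delta$. We apply that
proposition with
\[ \theta=\gamma m^{-1/2}\lesssim1 . \]

In case (i), Lemma \ref{hair}, applied with flatness parameter $2$, gives
\[ |E|\gtrapprox\lambda^n\delta^{n-1}\cdot\theta\mu\lambda/\delta . \]
Substituting for $|E|$ from \eqref{lambda}, we find
\[ \mu^2\lambda^n\lessapprox\eta^{-1}\delta^{2-n}m\gamma^{n-1}\theta^{-1}
 =\eta^{-1}\Lambda . \]

In case (ii), Lemma \ref{hair} and Proposition \ref{slab} give a number
$h\gtrsim\lambda$ and a slab $S$ with
\[ h^{n-2}\lambda^2\delta^{n-1}\cdot\frac{\mu\lambda}{\delta m}
 \lessapprox|E\cap S|\le\frac1\mu\int_SF
 \lessapprox\frac{\theta h\,m\gamma^{n-3}}{\mu}. \]
Since $n\ge3$, we have $h^{n-3}\gtrsim\lambda^{n-3}$, and therefore
\[ \mu^2\lambda^n\lessapprox\delta^{2-n}m^2\gamma^{n-3}\theta=\Lambda . \]
Thus \eqref{key} holds in both cases.
\end{proof}

\section{Proof of Proposition \ref{slab}}\label{slabsec}

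Write $S$ as in \eqref{slabdef}, and let $a(T)=\delta+\dist(v(T)-v_0,V)$. From
\eqref{cross}, together with $|T|\sim\delta^{n-1}$ and $\rho\ge\delta$, we have
\[ |T\cap S|\lesssim\rho\,\delta^{n-1}/a(T). \]
The tubes with $a(T)>\gamma$ therefore contribute
\[ \lesssim\rho\,\delta^{n-1}M/\gamma=\rho\,m\gamma^{n-2}
 \lesssim\rho\,m\gamma^{n-3} \]
to $\int_SF$. For dyadic $a$ with $\delta\lesssim a\lesssim\gamma$, the tubes with
$a(T)\sim a$ have their directions in a cylinder of length $2$ and radius $O(a)$.
By \eqref{count} there are $O(m\delta^{1-n}a^{n-2})$ such tubes, and they contribute
$\lesssim\rho\,ma^{n-3}\lesssim\rho\,m\gamma^{n-3}$. As there are $\lessapprox1$
values of $a$, the proposition follows. \qed

\section{Proof of Proposition \ref{brush}}\label{brushsec}

All tubes in this section belong to $\T'$. For two tubes $T,T'$, let
\[ k(T,T')=\#\{\text{tubes which are parallel to $T'$ and meet $T$}\}. \]
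Call $T'$ a \emph{partner} of $T$ if the two tubes are transverse, intersect, and
satisfy $k(T,T')\le k(T',T)$. Of any two transverse intersecting tubes, at least one
is a partner of the other. Hence some tube $T_0$ has at least $D/2$ partners.

Choose one partner of $T_0$ in each direction in which there is one. The chosen
tubes form a hairbrush $\HH$ with stem $T_0$. For $T\in\HH$, at most $k(T_0,T)$
partners of $T_0$ are parallel to $T$. It follows that
\begin{equation}\label{switch}
 \frac D2\le\sum_{T\in\HH}k(T_0,T)\le\sum_{T\in\HH}k(T,T_0)
 =\sum_{T'\text{ parallel to }T_0}\#\HH(T'),
\end{equation}
where $\HH(T')$ is the set of bristles that meet $T'$.

Shear so that $T_0=T(0,0)$. The last sum in \eqref{switch} then runs over at most
$m$ tubes $T'=T(x',0)$, with $\delta$-separated positions $x'$. If $T'$ meets a
bristle with direction $v$, then \eqref{bristle} shows that
\begin{equation}\label{position}
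 \dist(x',\R v)\le8\delta\qquad\text{and}\qquad|x'|\le16 .
\end{equation}
Say that $T'$ is \emph{near} if $|x'|\le16\delta/\theta$, and \emph{far} otherwise.

By \eqref{position} and \eqref{count}, a given bristle meets $O(1/\theta)$ near
tubes. So the near tubes contribute $O(\#\HH/\theta)$ to the last sum in
\eqref{switch}. If their contribution is at least $D/4$, then
$\#\HH\gtrsim\theta D$, and (i) holds.

Otherwise some far tube $T'$ has $\#\HH(T')\ge D/(4m)$. By \eqref{position} we have
$16\delta/\theta<|x'|\le16$, so $\theta>\delta$. Moreover, the direction $v$ of any
bristle in $\HH(T')$ satisfies
\[ \dist(v,\R x')=\frac{|v|}{|x'|}\dist(x',\R v)\le\frac{16\delta}{|x'|}<\theta . \]
Thus $\HH(T')$ is a $\theta$-flat hairbrush, and (ii) holds. This proves Proposition
\ref{brush}, and with it Theorems \ref{discrete} and \ref{main}. \qed

\end{document}
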